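\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\thesection}{\Roman{section}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title{Dirichlet $L$-values modulo $p$: beyond the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a lower bound for the number of Dirichlet characters $\chi$ modulo $q$ such that $L(1-k,\lambda\chi)$ is a unit at a given prime above $p$. Here $p$, $k$ and the character $\lambda$ are fixed, and $p\nmid q\phi(q)$. The bound is of order $q^{2/3}$ when $q$ is prime, and loses only a power of $\log q$ in general. The exponent known before, due to Burungale and Sun, was $1/2$. The same argument gives a lower bound of the same size for the signature rank of the cyclotomic units of level $q$.
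\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Fix an odd prime $p$ and a prime $\pp$ of $\Qbar$ above it. If $\chi$ is an odd Dirichlet character modulo $q$, then $L(0,\chi)=-B_{1,\chi}$ is an algebraic number, and its divisibility by $\pp$ governs an eigenspace of the $p$-class group of $\QQ(\mu_q)$. It is therefore natural to ask how many of these numbers are units at $\pp$. One expects at least a positive proportion of them to be.

When $q$ runs through the powers of a fixed prime different from $p$, Washington proved in \cite{Wa78} that there are only finitely many exceptions. Friedman extended this to moduli supported on a fixed finite set of primes (see \cite{Fr82}), and Sinnott found in \cite{Si87} a proof based on rational functions over finite fields. These arguments use the fact that the characters fall into very large orbits under the Frobenius at $\pp$, and they do not apply to a general modulus. One can also compare $p$ with the product of the $L(0,\chi)$. For prime $q$, the logarithm of the absolute value of this product is about $(q/4)\log q$, so that this gives nothing unless $p$ is larger than about $q^{1/2}$.

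For a fixed $p$ and a general modulus, Burungale and Sun obtained in \cite{BS20} a lower bound with exponent $1/2$. Their theorem applies to the values $L(1-k,\lambda\chi)$, where $k\geq 1$ and $\lambda$ is a fixed character modulo $N$, provided that $q$ is prime to $N$ and that $p\nmid Nq\phi(q)$. To our knowledge, this exponent has not been improved since.

There is a simple reason why a square root appears. Counting the units among the $L(0,\chi)$ amounts to computing the rank modulo $p$ of the matrix $(\lfloor at/q\rfloor)_{a,t}$, which is closely related to Maillet's determinant (see \cite{CO55}). Its row of index $a$ consists of the values at the points $t/q$ of a step function which jumps at the fractions $j/a$. The rows of index $a\leq A$ involve about $A^2$ fractions, and $q$ points can separate these only if $A\ll q^{1/2}$.

In this article, we raise the exponent to $2/3$. If $q$ is prime to $Np$ and $p\nmid\phi(q)$, we prove (theorem \ref{main}) that for large $q$,
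\[
\#\{\chi \bmod q \ :\ L(1-k,\lambda\chi)\text{ is a unit at }\pp\}\gg
\begin{cases}
q^{2/3} & \text{if $q$ is prime,}\\
q^{2/3}(\log q)^{-10/3} & \text{in general.}
\end{cases}
\]
The implied constants depend only on $N$ and $p$, and only on $N$ if $k=1$. For example, if $q$ is prime and $p\nmid q(q-1)$, then at least $q^{2/3}/39-2$ of the numbers $B_{1,\chi}$ are units at $\pp$.

We do not try to separate the jumps from one another. Take $a$ between $2A$ and $3A$. Just to the right of a fraction $u/v$, the fractions $j/a$ with $jv-ua=1$ form a cluster, with an empty interval on each side. If $v\ll q/A$, then both intervals contain points $t/q$, and the difference of the two corresponding columns is the characteristic function of a residue class of $a$ modulo $v$. A linear relation between the rows thus gives a polynomial of degree less than $A$ which vanishes at $\gg(q/A)^2$ roots of unity, and this is impossible if $A$ is a small multiple of $q^{2/3}$.

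The bound on the rank holds in every characteristic and for every modulus. In characteristic $2$, it shows that the signatures of the cyclotomic units of $\QQ(\mu_q)^+$ span a space of dimension $\gg q^{2/3}(\log q)^{-10/3}$ (theorem \ref{signature}). The lower bound given for general $q$ by Dummit, Dummit and Kisilevsky in \cite{DDK19} is logarithmic. We also give applications to class groups, to $p$-adic $L$-functions and to the linear complexity of the digits of $1/q$. The appendix extends the method to other rational functions.

Our results fall short of a positive proportion, and that problem remains open. Remark \ref{limit} explains why the argument stops at $2/3$.

\section{Special values and step functions}

\subsection{Notations}\label{notations}
From now on, $p$ is any prime number, and $\Qbar$ is the algebraic closure of $\QQ$ in $\CC$. The residue field of $\pp$ is an algebraic closure of $\FF_p$, which we call $\FF$. We write $G_q=(\ZZ/q\ZZ)^\times$, and $\mu_q^*$ is the set of $q$th roots of unity other than $1$. If $p\nmid q$, reduction modulo $\pp$ identifies the $q$th roots of unity of $\Qbar$ with those of $\FF$.

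Dirichlet characters need not be primitive. They vanish on the integers which are not prime to their modulus, and $L(s,\lambda\chi)$ is the continuation of $\sum_{n\geq1}\lambda(n)\chi(n)n^{-s}$.

Let $J(q)$ be Jacobsthal's function, that is the least integer $J$ such that among any $J$ consecutive integers, one is prime to $q$. If $q$ is a prime power, then $J(q)=2$. By a theorem of Iwaniec (see \cite{Iw78}), we have $J(q)\ll(\log q)^2$ for all $q\geq2$.

If $M\geq1$, we set
\[
\delta(M)=\inf_{V\in\ZZ_{\geq1}}\ \frac{1}{V}\,\#\{1\leq v\leq V\ :\ v\text{ is squarefree and prime to }M\}.
\]
The squarefree integers prime to $M$ have positive density and $1$ is one of them, so that $0<\delta(M)\leq1$. The sum of $\ell^{-2}$ over all primes $\ell$ is less than $1/2$, so that $\delta(1)\geq1/2$.

Finally, if $w:\ZZ\to\FF$ is a function and $y\geq0$ is a real number, we set
\[
S_w(y)=\sum_{0\leq j<y}w(j).
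\]
For example, if $w=1$, then $S_w(y)$ is the image of $\lceil y\rceil$ in $\FF$.

\subsection{$L$-values and rational functions}\label{rational}
We start by recalling how special values are computed from a rational function, as in \cite{Si87}. Let $q>1$ be prime to $p$. If $R$ is a rational function over $\FF$ or $\Qbar$ with no pole in $\mu_q^*$, we define a function on $\ZZ/q\ZZ$ by
\[
Z_R(b)=\frac1q\sum_{\zeta\in\mu_q^*}\zeta^{-b}R(\zeta).
\]
If $\kappa:\ZZ\to\FF$ has period $M$, we set
\[
R_\kappa(X)=\sum_{n\geq1}\kappa(n)X^n=\frac{\sum_{n=1}^M\kappa(n)X^n}{1-X^M}.
\]
This function has no pole in $\mu_q^*$ if $q$ is prime to $M$, and we then write $Z_\kappa$ for $Z_{R_\kappa}$.

Let $\lambda$ be a Dirichlet character modulo $N$ and let $k\geq1$. The \emph{function attached to $(\lambda,k)$} is $\kappa(n)=\lambda(n)n^{k-1}\bmod\pp$. It has period $M$, where $M=N$ if $k=1$ and $M=Np$ if $k\geq2$, and $\kappa(n)\neq0$ whenever $n$ is prime to $M$.

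\begin{prop}\label{lvalue}
Let $\kappa$ be attached to $(\lambda,k)$. If $q$ is prime to $Np$ and $\chi$ is a non-trivial character modulo $q$, then $L(1-k,\lambda\chi)$ is integral at $\pp$, and its image in $\FF$ is $\sum_{b\in G_q}\chi(b)Z_\kappa(b)$.
\end{prop}

\begin{proof}
Since $\sum_b\chi(b)=0$, we have for every $n\in\ZZ$:
\[
\chi(n)=\sum_{b\in G_q}\chi(b)\,\frac1q\sum_{\zeta\in\mu_q^*}\zeta^{n-b}.
\]
Let $P_1(X)=\sum_{n\geq1}\lambda(n)X^n$ and $P_k=(X\,d/dX)^{k-1}P_1$. These series are elements of $\ZZ[\lambda][X,(1-X^N)^{-1}]$, and therefore have no pole in $\mu_q^*$. If $\zeta\in\mu_q^*$, the formula
\[
\Gamma(s)\sum_{n\geq1}\lambda(n)\zeta^nn^{-s}=\int_0^\infty P_1(\zeta e^{-y})\,y^{s-1}\,dy
\]
shows that the Dirichlet series on the left extends to an entire function, whose value at $s=1-k$ is $P_k(\zeta)$. Hence $L(1-k,\lambda\chi)=\sum_b\chi(b)Z_{P_k}(b)$.

Both $q$ and $1-\zeta^N$ are units at $\pp$, so that this identity can be reduced modulo $\pp$. The reduction of $P_k=\sum_{n\geq1}\lambda(n)n^{k-1}X^n$ is $R_\kappa$, and the proposition follows.
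\end{proof}

\subsection{The step function}
After a change of variable, $Z_\kappa$ is the sum of an affine function and a step function.

\begin{prop}\label{step}
Let $\kappa:\ZZ\to\FF$ be any function of period $M$, and let $q>1$ be prime to $Mp$. If we set $w(j)=\kappa(-qj)$ and $\sigma=q^{-1}\sum_{n=1}^M\kappa(n)$, then for every integer $t\geq0$:
\[
Z_\kappa(Mt)=Z_\kappa(0)-\sigma t+S_w(Mt/q).
\]
\end{prop}

\begin{proof}
If $t\geq1$, then
\begin{align*}
Z_\kappa(Mt)-Z_\kappa(M(t-1))
&=\frac1q\sum_{\zeta\in\mu_q^*}\zeta^{-Mt}(1-\zeta^M)R_\kappa(\zeta)\\
&=\frac1q\sum_{\zeta\in\mu_q^*}\sum_{n=1}^M\kappa(n)\zeta^{n-Mt}
=-\sigma+\sum_{\substack{1\leq n\leq M\\ n\equiv Mt\bmod q}}\kappa(n).
\end{align*}
In the last sum, write $n=Mt-qj$. We have $\kappa(n)=w(j)$, and the condition $1\leq n\leq M$ becomes $M(t-1)/q\leq j<Mt/q$. The formula follows by induction on $t$.
\end{proof}

\subsection{Translates and characters}
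If $z:G_q\to\FF$ is a function, let $E(z)$ be the space spanned by its translates $t\mapsto z(at)$, for $a\in G_q$. Let $\rho(z)$ be the dimension of the image of $E(z)$ in the space of functions modulo constants.

\begin{lemm}\label{count}
If $p\nmid\phi(q)$, then $\rho(z)$ is the number of non-trivial Dirichlet characters $\chi$ modulo $q$ such that $\sum_{t\in G_q}\chi(t)z(t)\neq0$ in $\FF$.
\end{lemm}

\begin{proof}
Reduction modulo $\pp$ is a bijection from the complex characters of $G_q$ to its characters with values in $\FF^\times$, and the latter form a basis of the space of functions from $G_q$ to $\FF$. The space $E(z)$ is spanned by those characters which occur in $z$. The coefficient of $\chi^{-1}$ in $z$ is $\phi(q)^{-1}\sum_t\chi(t)z(t)$.
\end{proof}

\section{Lower bounds}
In this chapter, we prove that many dilates of $S_w$ remain linearly independent when they are sampled at the points $Mt/q$. The arithmetic statements are all deduced from this fact.

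\subsection{Linear independence of step functions}
In the following theorem, $q$ need not be prime to $M$ or to $p$, and $p$ may divide $\phi(q)$.

\begin{theo}\label{indep}
Let $w:\ZZ\to\FF$ be a function of period $M$ such that $w(j)\neq0$ whenever $j$ is prime to $M$. Let $q\geq2$, and let $A$ be an integer such that
\[
1\leq A\leq\delta(M)\left(\frac{q}{43\,M\,J(q)}\right)^{2/3}.
\]
If $(c_a)_{2A<a\leq3A}$ are elements of $\FF$ such that the function
\[
f(t)=\sum_{2A<a\leq3A}c_a\,S_w(Mat/q)
\]
is constant on the positive integers $t$ prime to $q$, then all the $c_a$ are zero.
\end{theo}

\begin{proof}
Write $\delta=\delta(M)$ and let $V=\lceil6\,\delta^{-3/2}A^{1/2}\rceil$. We have $V\leq7\,\delta^{-3/2}A^{1/2}$, so that
\begin{equation}\label{room}
6\,M\,A\,V\,J(q)\leq42\,M\,J(q)\,(A/\delta)^{3/2}<q.
\end{equation}
Let $1\leq v\leq V$ be prime to $M$, and let $r$ be prime to $v$. Choose an integer $u\geq0$ such that
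\[
u\equiv0\bmod M\quad\text{and}\quad ur\equiv-1\bmod v,
\]
and consider the two open intervals
\begin{equation}\label{intervals}
I_0=\left(\frac uv,\ \frac uv+\frac1{3Av}\right),\qquad
I_1=\left(\frac uv+\frac1{2Av},\ \frac uv+\frac2{3Av}\right).
\end{equation}
Each of them has length at least $1/(6Av)$. By \eqref{room}, the interval $(q/M)I_i$ has length greater than $J(q)$, and so it contains $J(q)$ consecutive integers. There are therefore positive integers $t_0$ and $t_1$, prime to $q$, such that $y_i=Mt_i/q$ belongs to $I_i$.

Lemma \ref{gap} below shows that for $2A<a\leq3A$:
\[
S_w(ay_1)-S_w(ay_0)=
\begin{cases}
w\bigl((1+ua)/v\bigr)&\text{if $a\equiv r\bmod v$,}\\
0&\text{otherwise.}
\end{cases}
\]
Let $v'$ be an inverse of $v$ modulo $M$. Since $M$ divides $u$, the integer $(1+ua)/v$ is congruent to $v'$ modulo $M$. Hence
\[
0=f(t_1)-f(t_0)=w(v')\sum_{a\equiv r\bmod v}c_a.
\]
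As $w(v')\neq0$, the sum of the $c_a$ over the class of $r$ modulo $v$ is zero. This holds for all $v$ and $r$ as above, and lemma \ref{classes} then implies that all the $c_a$ are zero.
\end{proof}

It remains to establish the two lemmas. The first one is the familiar fact that a fraction with a small denominator repels the other fractions.

\begin{lemm}\label{gap}
Let $u\geq0$ and $A,v\geq1$ be integers, and define $I_0$ and $I_1$ by \eqref{intervals}. If $2A<a\leq3A$, then no fraction $j/a$ lies in $I_0\cup I_1$. If in addition $y_0\in I_0$ and $y_1\in I_1$, then for every $w:\ZZ\to\FF$:
\[
S_w(ay_1)-S_w(ay_0)=
\begin{cases}
w\bigl((1+ua)/v\bigr)&\text{if $ua\equiv-1\bmod v$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemm}

\begin{proof}
We have $j/a-u/v=m/(av)$, where $m=jv-ua$ is an integer. If $m\leq0$, then $j/a$ lies to the left of $I_0$. If $m\geq2$, then $m/(av)\geq2/(3Av)$, and $j/a$ lies to the right of $I_1$. If $m=1$, then $1/(3Av)\leq m/(av)<1/(2Av)$, and $j/a$ lies between $I_0$ and $I_1$. This proves the first claim.

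The difference $S_w(ay_1)-S_w(ay_0)$ is the sum of the $w(j)$ such that $y_0\leq j/a<y_1$. By the above, this condition is equivalent to $jv=1+ua$.
\end{proof}

The second lemma says that a sequence of length $A$ is determined by its sums over the reduced residue classes to moduli $\ll A^{1/2}$. Recovering a sequence from its sums over residue classes by means of cyclotomic polynomials is a known device, used for example by Robson in \cite{Ro96} for the problem of separating words.

\begin{lemm}\label{classes}
Let $A,M\geq1$, let $\delta=\delta(M)$ and let $V=\lceil6\,\delta^{-3/2}A^{1/2}\rceil$. Let $(c_a)_{2A<a\leq3A}$ be elements of $\FF$, and set $s(v,r)=\sum_{a\equiv r\bmod v}c_a$. If $s(v,r)=0$ for every $1\leq v\leq V$ prime to $M$ and every $r$ prime to $v$, then all the $c_a$ are zero.
\end{lemm}

\begin{proof}
Let $\mathcal V$ be the set of squarefree integers $1\leq v\leq V$ which are prime to $M$. We first show that $s(v,r)=0$ for every $v\in\mathcal V$ and \emph{every} $r$. We use induction on $v$ and, for a given $v$, on $d=\gcd(r,v)$. The case $d=1$ is the hypothesis. Otherwise, let $\ell$ be a prime factor of $d$. The class of $r$ modulo $v/\ell$ is the union of $\ell$ classes modulo $v$. One of them is that of $r$, and since $v$ is squarefree, each other class $r'$ satisfies $\gcd(r',v)=d/\ell$. By induction, $s(v/\ell,r)$ and all these $s(v,r')$ are zero, and hence so is $s(v,r)$.

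The polynomial $C(X)=\sum_ac_aX^{a-2A-1}$ therefore vanishes at every $\xi\in\FF^\times$ whose order belongs to $\mathcal V$. Let $\mathcal V'$ be the set of those $v\in\mathcal V$ which are prime to $p$. For each such $v$, there are $\phi(v)$ elements of order $v$ in $\FF^\times$. As $\deg C<A$, it is enough to check that $\sum_{v\in\mathcal V'}\phi(v)\geq A$.

Let $n=\#\mathcal V'$. The map $v\mapsto v/p$ injects $\mathcal V\setminus\mathcal V'$ into $\mathcal V'$, so that $n\geq\delta V/2$. We have
\[
\sum_{v\in\mathcal V'}v^{1/2}\geq\sum_{i=1}^ni^{1/2}\geq\frac23\,n^{3/2}.
\]
Moreover, $v/\phi(v)$ is the sum of $1/\phi(e)$ over the squarefree divisors $e$ of $v$, so that
\[
\sum_{v\leq V}\frac v{\phi(v)}\leq V\prod_{\ell\text{ prime}}\left(1+\frac1{\ell(\ell-1)}\right)=\frac{\zeta(2)\zeta(3)}{\zeta(6)}\,V<2V.
\]
The Cauchy--Schwarz inequality now gives
\[
\sum_{v\in\mathcal V'}\phi(v)\geq\frac{(4/9)\,n^3}{2V}\geq\frac{\delta^3V^2}{36}\geq A.\qedhere
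\]
\end{proof}

\begin{rema}\label{limit}
The proof of theorem \ref{indep} provides one linear condition on the $c_a$ for each reduced class modulo each $v\ll q/A$. There are $O((q/A)^2)$ such conditions and $A$ unknowns, so that these conditions alone cannot give an exponent larger than $2/3$.
\end{rema}

\subsection{Non-vanishing modulo $\pp$}
We can now prove the result announced in the introduction.

\begin{theo}\label{main}
Let $\lambda$ be a Dirichlet character modulo $N$ and let $k\geq1$. Set $M=N$ if $k=1$ and $M=Np$ if $k\geq2$, and let $c(M)=\delta(M)(43M)^{-2/3}$. If $q\geq3$ is prime to $Np$ and $p\nmid\phi(q)$, then there are at least
\[
c(M)\,q^{2/3}\,J(q)^{-5/3}-2
\]
non-trivial characters $\chi$ modulo $q$ such that $L(1-k,\lambda\chi)$ is a unit at $\pp$. If $q$ is prime and $N=k=1$, then there are at least $q^{2/3}/39-2$ of them.
\end{theo}

\begin{proof}
Let $\kappa$ be attached to $(\lambda,k)$, and define $z:G_q\to\FF$ by $z(t)=Z_\kappa(Mt)$. By proposition \ref{lvalue}, the image of $L(1-k,\lambda\chi)$ in $\FF$ is $\chi(M)\sum_t\chi(t)z(t)$. By lemma \ref{count}, the number which we have to bound is $\rho(z)$.

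Let $A=\lfloor c(M)(q/J(q))^{2/3}\rfloor$; there is nothing to prove if $A=0$. Let $T$ be the set of integers $a$ prime to $q$ such that $2A<a\leq3A$, and let $H$ be the space of families $(c_a)\in\FF^T$ such that $\sum_aac_a=0$. Take $w$ as in proposition \ref{step}. If $(c_a)\in H$, then for every positive integer $t$ prime to $q$:
\[
\sum_{a\in T}c_az(at)=Z_\kappa(0)\sum_{a\in T}c_a+\sum_{a\in T}c_aS_w(Mat/q).
\]
The function $w(j)=\kappa(-qj)$ has period $M$, and it does not vanish on the integers prime to $M$. Theorem \ref{indep} therefore shows that the left hand side is constant only if all the $c_a$ are zero. Hence
\[
\rho(z)\geq\dim H\geq\#T-1.
\]
We have $\#T\geq\lfloor A/J(q)\rfloor=\lfloor c(M)\,q^{2/3}J(q)^{-5/3}\rfloor$, which gives the first bound.

If $q$ is prime, then $J(q)=2$, and $\#T=A$ because $3A<q$. If in addition $M=1$, then $A\geq\lfloor(q/86)^{2/3}/2\rfloor\geq\lfloor q^{2/3}/39\rfloor$, which gives the second bound.
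\end{proof}

The two estimates of the introduction follow from the bounds on $J(q)$ recalled in \ref{notations}.

\begin{rema}
The theorem also holds for primitive $L$-functions. Indeed, if $\lambda_0$ and $\chi_0$ are the primitive characters which induce $\lambda$ and $\chi$, then $L(1-k,\lambda\chi)$ is the product of $L(1-k,\lambda_0\chi_0)$ and of Euler factors which are algebraic integers. The number $L(1-k,\lambda_0\chi_0)$ is integral at $\pp$ by proposition \ref{lvalue}, so that it is a unit as soon as the product is.
\end{rema}

\subsection{Class groups and $p$-adic $L$-functions}
In this paragraph, $q$ is an odd prime and $p\nmid q(q-1)$. We use $\pp$ to embed $\Qbar$ in $\overline{\QQ}_p$, and we set $\mathcal O=\ZZ_p[\mu_{q-1}]$. The module $\mathcal O\otimes\operatorname{Cl}(\QQ(\mu_q))$ is the direct sum of its eigenspaces for $\operatorname{Gal}(\QQ(\mu_q)/\QQ)=G_q$.

\begin{coro}
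There are at least $q^{2/3}/39-2$ odd characters $\chi$ modulo $q$ such that the $\chi$-eigenspace of $\mathcal O\otimes\operatorname{Cl}(\QQ(\mu_q))$ is zero.
\end{coro}

\begin{proof}
By Stickelberger's theorem (see \cite[theorem 6.10]{Wa97}), the element $\sum_{a=1}^{q-1}a\sigma_a^{-1}$ annihilates the class group, where $\sigma_a$ is the automorphism corresponding to $a\in G_q$. If $\chi\neq1$, it acts on the $\chi$-eigenspace by $-qL(0,\chi^{-1})$. This number is zero when $\chi$ is even, so that all the characters counted in theorem \ref{main} are odd, and the corollary follows.
\end{proof}

If $\chi$ is a non-trivial even character modulo $q$, then the Kubota--Leopoldt function can be written as $L_p(s,\chi)=f_\chi((1+p)^s-1)$ with $f_\chi\in\mathcal O[[T]]$ (see \cite[theorem 7.10]{Wa97}).

\begin{coro}
There are at least $2^{-5/3}c(p)\,q^{2/3}-2$ non-trivial even characters $\chi$ modulo $q$ such that $f_\chi$ is invertible in $\mathcal O[[T]]$.
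\end{coro}

\begin{proof}
Take $k=p-1$, which is even. By \cite[theorem 5.11]{Wa97}, we have
\[
L_p(1-k,\chi)=(1-\chi(p)p^{k-1})\,L(1-k,\chi).
\]
Thus $f_\chi$ is invertible if $L(1-k,\chi)$ is a unit. Since $L(1-k,\chi)=0$ when $\chi$ is odd, we conclude by theorem \ref{main}.
\end{proof}

\subsection{Signatures of cyclotomic units}
Here $q\geq3$ is any integer, and $\zeta=e^{2\pi i/q}$. If $a$ is prime to $q$, then
\[
\eps_a=\frac{\zeta^a-\zeta^{-a}}{\zeta-\zeta^{-1}}
\]
is a unit of the real field $\QQ(\mu_q)^+$. The \emph{signature} of a unit is the list of its signs at the real places, seen as an element of $\FF_2^{\phi(q)/2}$.

\begin{theo}\label{signature}
The signatures of the $\eps_a$ span a space of dimension at least $c(2)\,q^{2/3}J(q)^{-5/3}-2$.
\end{theo}

\begin{proof}
We take $p=2$, $M=2$ and $w=1$, and we define $A$ and $T$ as in the proof of theorem \ref{main}. Let $t$ be a positive integer prime to $q$. The image of $\eps_a$ under $\zeta\mapsto\zeta^t$ is $\sin(2\pi at/q)/\sin(2\pi t/q)$, whose sign is $(-1)^{\lceil2at/q\rceil-\lceil2t/q\rceil}$.

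Let $T'$ be a non-empty subset of $T$ of even cardinality. The signature of $\prod_{a\in T'}\eps_a$ is then the function
\[
t\mapsto\sum_{a\in T'}S_w(2at/q),
\]
which is non-zero by theorem \ref{indep}. The subsets of even cardinality form a subspace of $\FF_2^T$ of dimension at least $\#T-1$, and we have just shown that the signature map is injective on it.
\end{proof}

\subsection{Linear complexity}
The \emph{linear complexity} of a periodic sequence with values in $\FF_p$ is the least order of a linear recurrence which it satisfies. It is also the dimension of the space spanned by the shifts of the sequence. Let $q\neq p$ be a prime, and let $\langle x\rangle\in\{0,\dots,q-1\}$ be the residue of $x$ modulo $q$.

\begin{prop}
If $\gamma$ is a primitive root modulo $q$, then the sequence $(\langle\gamma^n\rangle\bmod p)_{n\geq0}$ has linear complexity at least $q^{2/3}/39-2$.
\end{prop}

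\begin{proof}
The linear complexity is $\dim E(z)$, where $z(t)=\langle t\rangle\bmod p$. If $a$ and $t$ are positive and prime to $q$, then $\langle at\rangle=at+q-q\lceil at/q\rceil$. Theorem \ref{indep} applies with $M=1$, $w=1$ and $A=\lfloor q^{2/3}/39\rfloor$, if $A\geq1$. It shows that no non-zero family $(c_a)_{2A<a\leq3A}$ with $\sum_aac_a=0$ gives a relation between the translates of $z$. Hence $\dim E(z)\geq A-1$.
\end{proof}

\begin{rema}
The $n$th digit of $1/q$ in base $p$ is $(p\langle p^{n-1}\rangle-\langle p^n\rangle)/q$, which is congruent to $-q^{-1}\langle p^n\rangle$ modulo $p$. The proposition therefore applies to these digits when $p$ is a primitive root modulo $q$. For $p=2$, they are (in reverse order) the sequences of maximal period produced by the shift registers with carry of \cite{KG97}.
\end{rema}

\appendix
\renewcommand{\thesection}{\Alph{section}}
\section{The conjugates of $R(\zeta)$}

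The exponent $2/3$ is not special to the rational functions which come from Dirichlet characters. In this appendix, we fix any $R\in\FF(X)$ which has at least one pole in $\FF^\times$.

\begin{theo}\label{conjugates}
There exists $c>0$, depending on $R$, such that for every large enough prime $q$, the functions $\zeta\mapsto R(\zeta^a)$ on $\mu_q^*$, for $a\in G_q$, span a space of dimension at least $c\,q^{2/3}$.
\end{theo}

\begin{proof}
Every element of $\FF^\times$ is a root of unity, and $1-X^{mp}=(1-X^m)^p$ for all $m$. There is therefore an integer $M\geq1$ such that $(1-X^M)R$ is a Laurent polynomial. By reducing this Laurent polynomial modulo $1-X^M$, we can write
\[
R=R_\kappa+Q,
\]
where $\kappa$ has period $M$ and $Q=\sum_{|n|\leq d}e_nX^n$. Since $R$ has a pole in $\FF^\times$, the function $\kappa$ is not zero.

Assume that $q\nmid Mp$, and let $z(t)=Z_R(Mt)$ for $t\in G_q$. We have $Z_{R(X^a)}(b)=Z_R(a^{-1}b)$, so that it is enough to bound $\dim E(z)$ from below. If $b$ is not congruent modulo $q$ to an integer of $[-d,d]$, then $Z_Q(b)=-Q(1)/q$. With $w$ and $\sigma$ as in proposition \ref{step}, there is thus a constant $z_0$ such that for every positive integer $t$:
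\begin{equation}\label{generic}
z(t)=z_0-\sigma t+S_w(Mt/q)\quad\text{if $|Mt-qj|>d$ for all $j\in\ZZ$.}
\end{equation}

Let $\delta=\delta(M)$, $A=\lfloor\delta\,(q/(127M))^{2/3}\rfloor$ and $V=\lceil6\,\delta^{-3/2}A^{1/2}\rceil$. We take $q$ large enough that $A>d$. As in \eqref{room}, we have $18MAV<q$. Let $T$ be the set of integers $a\equiv1\bmod M$ such that $2A<a\leq3A$; they are all prime to $q$. Let $(c_a)\in\FF^T$ be such that $\sum_aac_a=0$ and $\sum_ac_az(at)=0$ for all $t\in G_q$. We shall show that the $c_a$ are zero. This gives $\dim E(z)\geq\lfloor A/M\rfloor-1$, and hence the theorem.

Fix $j_0$ such that $w(j_0)\neq0$. Given $1\leq v\leq V$ prime to $M$ and $r$ prime to $v$, choose $u\geq0$ such that
\[
1+u\equiv vj_0\bmod M\quad\text{and}\quad ur\equiv-1\bmod v.
\]
The middle third of each of the intervals $I_0$ and $I_1$ of \eqref{intervals} has length at least $1/(18Av)>M/q$. It therefore contains a point $y_i=Mt_i/q$, where $t_i$ is a positive integer. By the first claim of lemma \ref{gap}, we have $|y_i-j/a|\geq1/(18Av)$ for all $a\in T$ and $j\in\ZZ$, so that
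\[
|Mat_i-qj|\geq\frac{qa}{18Av}>Ma>d.
\]
In particular $t_i$ is prime to $q$, and \eqref{generic} applies to $at_i$.

If $a\in T$ and $a\equiv r\bmod v$, then $(1+ua)/v\equiv j_0\bmod M$. The second claim of lemma \ref{gap}, together with $\sum_aac_a=0$, now gives
\[
0=\sum_{a\in T}c_a\bigl(z(at_1)-z(at_0)\bigr)=w(j_0)\sum_{a\equiv r\bmod v}c_a,
\]
and we conclude by lemma \ref{classes}.
\end{proof}

\begin{coro}
Assume in addition that $R\in\FF_p(X)$. If $q$ is a large enough prime modulo which $p$ is a primitive root, and if $\zeta\in\mu_q^*$, then the conjugates of $R(\zeta)$ over $\FF_p$ span an $\FF_p$-vector space of dimension at least $c\,q^{2/3}$.
\end{coro}

\begin{proof}
These conjugates are the $R(\zeta^a)$ for $a\in G_q$. Since Frobenius acts transitively on $\mu_q^*$, a linear relation between them with coefficients in $\FF_p$ remains true when $\zeta$ is replaced by any other element of $\mu_q^*$. It is therefore a relation between the functions of theorem \ref{conjugates}.
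\end{proof}

\end{document}
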